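# Infinitesimal $K$-theory and the universal derivation

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper concerns the spectrum

$$F(A):=\operatorname{hofiber}\big(ch:K^{\mathbb Q}(A)\to HN^{\mathbb Q}(A)\big)$$

which measures the difference between the rational $K$-theory and the negative cyclic homology of an associative ring $A$. Cortiñas showed in [C1, Th. 6.2] that for $n\ge1$ its homotopy groups are hypercohomology groups on the noncommutative infinitesimal site:

$$\pi_nF(A)\cong H^{-n}_{inf}(A,K^{\mathbb Q})\tag{0}$$

We give a short proof of (0), valid for every $n\in\mathbb Z$ (Th. 2.2). By Goodwillie's theorem on nilpotent ideals, which is also the $K$-theoretic input of [C1], it is enough to show that

$$H_{inf}(A,HN^{\mathbb Q})\simeq *\tag{1}$$

We obtain (1) from the two ring homomorphisms

$$u,v:B\to B\oplus\Omega^1B,\qquad u(x)=(x,dx),\quad v(x)=(x,0)\tag{2}$$

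Being natural, they induce the same map in hypercohomology. On the other hand, the Hochschild complex is an extension of two complexes, each of which admits a natural chain map $r$ with $ru=1$ and $rv=0$ (Prop. 2.1). Its hypercohomology is therefore zero, and (1) follows.

The proof in [C1] goes through a localization of the category of pro-rings, a Poincaré lemma for power series and a Čech spectral sequence, with a separate computation for $n=1$. In [C2, Th. 5.0] the result is strengthened, for $\mathbb Q$-algebras, to a fibration of spaces. That paper also works with the Čech complex of a quasi-free presentation, which it analyzes by means of the tubular neighborhood theorem and a perturbation lemma. The commutative counterpart in [CHW] uses a pro-Hochschild–Kostant–Rosenberg theorem. Our proof of (0) needs no presentation of $A$, no quasi-free or pro-algebras, no cofinality theorem and no spectral sequence.

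Several ingredients are borrowed. The passage from the hypercohomology of $HN$ to that of $K$ is as in [C1, §6]. The maps (2) and a retraction are used in [C1, Lemma 6.1] to show that $1$-forms modulo commutators have no global sections. Lemma 1.3 is a variant of a vanishing argument of Ivanov and Mikhailov [IM, §3], in which the two inclusions into a coproduct play the role of $u$ and $v$. The acyclicity of commutative forms of positive degree ([C3, 7.9], [BdJ, 2.15]) is a related fact. The step added here is to choose $r$ so that it commutes with the Hochschild boundary, which removes all questions of convergence (Remark 2.4).

Section 1 fixes notation and gives a vanishing criterion. Section 2 proves (0), together with parts i) and ii) of [C1, Th. 6.2]. Section 3, which is not needed for (0), treats the supplementary part iii) of that theorem. One exactness assertion there requires a $\lim^1$ correction; we prove the corrected statement (Th. 3.3) and show that the correction is necessary (Example 3.4).

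## 1. The infinitesimal site

**Forms and cyclic homology 1.0.** Rings are associative and need not have a unit. We put $\tilde B=\mathbb Z\oplus B$. The differential graded ring of noncommutative forms on $B$ has $\Omega^0B=B$ and $\Omega^nB=\tilde B\otimes B^{\otimes n}$ for $n\ge1$, where $x_0\otimes\dots\otimes x_n$ is written $x_0dx_1\cdots dx_n$. With the boundary

$$b(\omega\,dx)=(-1)^{|\omega|}(\omega x-x\omega)\tag{3}$$

it is the Hochschild complex of $B$. We write $HH^{\mathbb Q}=(\Omega\otimes\mathbb Q,b)$.

We write $HN^{\mathbb Q}(B)$ for the negative cyclic complex of $B\otimes\mathbb Q$. In degree $n\in\mathbb Z$ it is $\prod_{k\ge0}(\Omega^{n+2k}B\otimes\mathbb Q)$, and its boundary is the sum of $b$ and Connes' operator. The factors with $k\ge j$ form a subcomplex $\Phi^j$, and

$$HN^{\mathbb Q}=\lim_j\,\Phi^0/\Phi^j,\qquad \Phi^j/\Phi^{j+1}=\Sigma^{-2j}HH^{\mathbb Q}\tag{4}$$

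We regard chain complexes as Eilenberg–Mac Lane spectra, which is compatible with homotopy limits. All spectra are taken fibrant.

**The character 1.1.** Let $K^{\mathbb Q}$ be rationalized connective $K$-theory and let $ch:K^{\mathbb Q}\to HN^{\mathbb Q}$ be the Jones–Goodwillie character. As in [C1], we extend these from unital rings to all rings by taking the fiber over $\tilde B\to\mathbb Z$. A *deformation* is a surjective ring homomorphism with nilpotent kernel.

Goodwillie's theorem [G] says that, for a deformation of unital rings, $ch$ induces an isomorphism of relative homotopy groups. (In degrees $\le0$ both relative groups vanish.) Applying it to $\tilde B\to\tilde A$, we get

$$F(B)\xrightarrow{\ \sim\ }F(A)\qquad\text{for every deformation }B\to A\tag{5}$$

**Hypercohomology 1.2.** Let $inf(A)$ be the category of deformations $B\to A$ and homomorphisms over $A$. To make it essentially small, we bound the cardinality of our rings by a sufficiently large infinite cardinal. In section 2, any small full subcategory containing $1_A$ and stable under the functor $E$ of 2.0 would do as well.

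For a functor $X$ from rings to spectra or chain complexes, put as in [C1, 5.0]

$$H_{inf}(A,X)=\operatorname*{holim}_{B\in inf(A)}X(B),\qquad H^{-n}_{inf}(A,X)=\pi_nH_{inf}(A,X)$$

This is functorial in $A$ by pullback of deformations. In the variable $X$ it preserves weak equivalences, fibration sequences and homotopy limits. Evaluation at $1_A$ is a natural map $H_{inf}(A,X)\to X(A)$. The map $c^\tau:X(A)\to\tau X(A)$ to its homotopy cofiber is the *tautological character*.

**Lemma 1.3.** *Let $\mathcal C$ be a small category, $T:\mathcal C\to\mathcal C$ a functor, and $u,v:1\to T$ natural transformations. Let $X$ be a functor from $\mathcal C$ to chain complexes. Suppose there is a natural chain map $r:XT\to X$ such that $rX(u)=1$ and $rX(v)=0$. Then $\operatorname{holim}_{\mathcal C}X$ is contractible.*

*Proof.* The homotopy limit is the product total complex of

$$C^q(X)=\prod_{c_0\to\dots\to c_q}X(c_q)$$

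Its differential is $\delta+(-1)^q\partial$, where $\delta$ is the alternating sum of the cofaces and $\partial$ is the boundary of $X$. Let $h_u:C^{q+1}(X)\to C^q(XT)$ be the prism operator

$$(h_uf)(c_0\to\dots\to c_q)=\sum_{k=0}^q(-1)^kf(c_0\to\dots\to c_k\xrightarrow{u}Tc_k\to\dots\to Tc_q)$$

In $\delta h_u+h_u\delta$ all faces cancel except the two ends of the prism, so

$$\delta h_u+h_u\delta=T^*-X(u)$$

where $(T^*f)(c_0\to\dots\to c_q)=f(Tc_0\to\dots\to Tc_q)$. The same holds for $v$. Hence $h=r(h_v-h_u)$ satisfies

$$\delta h+h\delta=rX(u)-rX(v)=1$$

Since $h$ commutes with $\partial$ and lowers $q$ by one, it anticommutes with $(-1)^q\partial$. Thus it contracts the total complex. ∎

## 2. The fiber of the Jones–Goodwillie character

**The universal derivation 2.0.** For a ring $B$, let $EB=B\oplus\Omega^1B$ with the product

$$(x,\omega)(y,\eta)=(xy,\ x\eta+\omega y)$$

Write $p:EB\to B$ and $D:EB\to\Omega^1B$ for the projections. Then $p$ is a surjective homomorphism with square-zero kernel, and

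$$D(ee')=D(e)p(e')+p(e)D(e')\tag{6}$$

The natural homomorphisms $u,v:B\to EB$ of (2) satisfy

$$pu=pv=1,\qquad Du=d,\qquad Dv=0\tag{7}$$

If $B\to A$ is a deformation, so is the composite $EB\to B\to A$. Thus $E$ is an endofunctor of $inf(A)$, and $u,v$ are natural transformations $1\to E$.

**Proposition 2.1.** *For every ring $A$, both $H_{inf}(A,HH^{\mathbb Q})$ and $H_{inf}(A,HN^{\mathbb Q})$ are contractible.*

*Proof.* The Hochschild complex has $\Omega^0$ as a subcomplex; call the quotient $\Omega^+$. We verify the hypothesis of Lemma 1.3 for each of the two, with $T=E$.

For $\Omega^0$, let $r:EB\to B$ be $D$ followed by the map $\tilde B\otimes B\to B$ induced by the augmentation $\tilde B\to\mathbb Z$. The latter map sends $dx$ to $x$, so $ru=1$ and $rv=0$ by (7).

For $\Omega^+$, let $r:\Omega^+EB\to\Omega^+B$ be the cap product with $D$:

$$r(e_0\,de_1\cdots de_n)=p(e_0)\,D(e_1)\,dp(e_2)\cdots dp(e_n)\qquad(n\ge1)$$

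Here $p(1)=1$. The map $r$ is natural, and it preserves degree because $D(e_1)$ is a $1$-form. Again $ru=1$ and $rv=0$ by (7). For $|\omega|\ge1$ and $e\in EB$ we have

$$r(e\omega)=p(e)r(\omega),\qquad r(\omega\,de)=r(\omega)\,dp(e),\qquad r(\omega e)=r(\omega)p(e)$$

The first two identities are immediate. For the third, expand the last factor of $\omega e$ by $de'\cdot e=d(e'e)-e'de$. Then apply (6) if $|\omega|=1$, and the second identity and induction if $|\omega|>1$. Now (3) gives

$$rb(\omega\,de)=(-1)^{|\omega|}\big(r(\omega)p(e)-p(e)r(\omega)\big)=b\big(r(\omega)\,dp(e)\big)=br(\omega\,de)$$

The boundary of $\Omega^+$ is zero on $1$-forms, so $r$ is a chain map.

After tensoring with $\mathbb Q$, Lemma 1.3 shows that $\Omega^0\otimes\mathbb Q$ and $\Omega^+\otimes\mathbb Q$ have contractible hypercohomology. Hence so does their extension $HH^{\mathbb Q}$, and by (4) so does each $\Phi^0/\Phi^j$. These quotients form a tower of surjections, so $HN^{\mathbb Q}$ is their homotopy limit. Therefore $H_{inf}(A,HN^{\mathbb Q})$ is contractible too. ∎

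**Theorem 2.2.** *For every ring $A$, the natural maps*

$$F(A)\longleftarrow H_{inf}(A,F)\longrightarrow H_{inf}(A,K^{\mathbb Q})$$

*are weak equivalences. Thus (0) holds for all $n\in\mathbb Z$, there is a natural fibration sequence*

$$H_{inf}(A,K^{\mathbb Q})\to K^{\mathbb Q}(A)\xrightarrow{ch}HN^{\mathbb Q}(A)\tag{8}$$

*and the tautological character of $K^{\mathbb Q}$ coincides with $ch$ in every degree.*

*Proof.* The right-hand map has cofiber $H_{inf}(A,HN^{\mathbb Q})$, so it is an equivalence by 2.1.

The category $inf(A)$ has the final object $1_A$, so its nerve is contractible. By (5), the map from $F$ to the constant diagram $F(A)$ is an objectwise equivalence. Hence the left-hand map is an equivalence.

Both maps lie over $K^{\mathbb Q}(A)$. This gives (8), and taking cofibers identifies $c^\tau$ with $ch$. ∎

*Remark 2.3.* In [C1, Th. 6.2] the target of $ch$ is the connective cover $N^{\mathbb Q}$ of $HN^{\mathbb Q}$. By the five lemma, the map $\operatorname{hofiber}(K^{\mathbb Q}\to N^{\mathbb Q})\to F$ is an isomorphism on $\pi_n$ for $n\ge0$. So Theorem 2.2 contains parts i) and ii) of that theorem. It also shows that the injection $HN_1^{\mathbb Q}(A)\to\pi_1\tau K^{\mathbb Q}(A)$ found there is bijective.

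*Remark 2.4.* It would not suffice in 2.1 to know that each $\Omega^n\otimes\mathbb Q$ has zero cohomology. The terms of the cyclic complex $HC$ are finite sums of these functors. Yet 2.1, the fibration $HN\to HP\to\Sigma^2HC$ and the nilinvariance of rational $HP$ show that its hypercohomology is $\Sigma^{-2}HP(A\otimes\mathbb Q)$, which is nonzero in general.

## 3. Derived functor groups and low degrees

Part iii) of [C1, Th. 6.2] compares hypercohomology with groups defined from a presentation of $A$. We deduce it from Theorem 2.2 and two standard arguments, which we include. From here on we omit the superscript $\mathbb Q$.

**Presentations 3.0.** Write $A=R/I$ with $R$ *quasi-free*, meaning that homomorphisms out of $R$ lift along deformations. For example, $R$ may be free. Put

$$R_m=R/I^m,\qquad \hat X(R)=\operatorname*{holim}_mX(R_m)$$

The derived functor groups of [C1, 4.3] are $LK_n(A)=\pi_n\hat K(R)$ for $n\ge2$. They are defined there using the simply connected cover of $K$, which makes no difference in these degrees.

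**Lemma 3.1.** *We have $\pi_n\widehat{HN}(R)=0$ for $n\ge2$, and $\pi_1\widehat{HN}(R)=\lim_mHN_1(R_m)$.*

*Proof.* We use a homotopy of Cuntz and Quillen [CQ]. The ring $R\oplus\Omega^2R$ with product $(x,\omega)(y,\eta)=(xy,\ x\eta+\omega y+dx\,dy)$ is a deformation of $R$. A section gives an additive map $\phi:R\to\Omega^2R$ with

$$\phi(xy)=x\phi(y)+\phi(x)y+dx\,dy\tag{9}$$

Put $\nabla(x_0dx_1\cdots dx_n)=-x_0\phi(x_1)dx_2\cdots dx_n$. This map is left $R$-linear. By (9) and induction, $\nabla(\omega y)=\nabla(\omega)y+(-1)^{|\omega|}\omega\,dy$ for $|\omega|\ge1$. With (3), this gives $b\nabla+\nabla b=1$ in degrees $\ge2$.

By (9), $\phi(I^{2m})$ maps to zero in $\Omega^2R_m$. Hence $\nabla$ descends to maps $\Omega^nR_{2m}\to\Omega^{n+1}R_m$, and $HH_n(R_{2m})\to HH_n(R_m)$ is zero for $n\ge2$. The Milnor sequence now proves both assertions with $HH$ in place of $HN$.

By (4), it follows that $\pi_n\widehat{\Phi^1}(R)=0$ for $n\ge0$. Hence $\pi_n\widehat{HN}(R)\cong\pi_n\widehat{HH}(R)$ for $n\ge1$. For $n=1$ this isomorphism factors through the surjection $\pi_1\widehat{HN}(R)\to\lim_mHN_1(R_m)$, which is therefore bijective. ∎

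**The Čech complex 3.2** (compare [C1, 5.1]). Let $R^q$ be the coproduct of $q+1$ copies of $R$. It is again a quasi-free ring mapping onto $A$. Consider the functor

$$\Delta\times\mathbb N^{op}\to inf(A),\qquad(q,m)\mapsto R^q_m$$

Its comma category over $B$ has the homotopy type of $\operatorname{hocolim}_{q,m}\hom_A(R^q_m,B)$. The colimit over $m$ is $W^{q+1}$, where $W=\hom_A(R,B)$ is nonempty, and the simplicial set $W^{\bullet+1}$ is contractible. The cofinality theorem [BK, XI 9.2] therefore gives

$$H_{inf}(A,X)\simeq\operatorname*{holim}_{\Delta}\hat X(R^\bullet)\tag{10}$$

In particular, if a functor $G$ to abelian groups sends deformations to surjections, then $H^*_{inf}(A,G)$ is the cohomology of $\lim_mG(R^\bullet_m)$. This applies to $K_1$ and $HN_1$, since the relative groups vanish in degree $0$.

Write $\check H^i$ for the cohomology of the cosimplicial group $\pi_1\hat K(R^\bullet)$. These are the terms $E_2^{i,-1}$ of the spectral sequence used in [C1], where they are identified with $H^i_{inf}(A,K_1)$ (formula (20) there). Part iii) below gives the precise relation.

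**Theorem 3.3.** *Let $A=R/I$ be as in 3.0, and put $\Lambda=\lim^1_mK_2(R_m)$. Then:*

*i) $H^{-n}_{inf}(A,K)\cong LK_n(A)$ for $n\ge2$.*

*ii) There is an exact sequence*

$$K_2(A)\to HN_2(A)\to\check H^0\to K_1(A)\to HN_1(A)\to\check H^1\to0$$

*iii) $H^0_{inf}(A,K_1)=\check H^0/\Lambda$, and $H^i_{inf}(A,K_1)=\check H^i$ for $i\ge1$. If these groups are substituted in ii), the sequence stays exact except at $HN_2(A)$, where its homology is $\Lambda$.*

*iv) If $H^i_{inf}(A,HN_1)=0$ for all $i\ge1$, then $H_{inf}(A,K)$ and $\tau K(A)$ have no negative homotopy groups.*

*Proof.* By (5), $\hat F(R^q)\simeq F(A)$. By 3.1, the map $\pi_nF(A)\to\pi_n\hat K(R^q)$ is then an isomorphism for $n\ge2$. Together with 2.2, this proves i). We also get an exact sequence of cosimplicial groups whose outer terms are constant:

$$0\to\pi_1F(A)\to\pi_1\hat K(R^\bullet)\to\lim_mHN_1(R^\bullet_m)\to\pi_0F(A)\tag{11}$$

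Deformations induce isomorphisms on $K_0$ and surjections on $K_1$. Hence $\hat K(R^q)$ is connective, with $\pi_0=K_0(A)$. Its simply connected cover is that of $F(A)$, so it is constant in $q$ up to equivalence and contributes to (10) only in degrees $\ge2$. The two remaining Postnikov layers give $\pi_1H_{inf}(A,K)=\check H^0$ and an exact sequence

$$0\to\check H^1\to\pi_0H_{inf}(A,K)\to K_0(A)$$

They also show that $\pi_{1-i}H_{inf}(A,K)$ is a quotient of $\check H^i$ for $i\ge2$. Now ii) follows from the homotopy sequence of (8).

The surjection $\pi_1\hat K(R^\bullet)\to\lim_mK_1(R^\bullet_m)$ has kernel $\lim^1_mK_2(R^\bullet_m)$. By (11), this kernel is a cosimplicial subgroup of the constant group $\pi_1F(A)$. It is therefore constant, with value $\Lambda$. Since $\Lambda$ maps to zero in $K_1(A)$, we obtain iii).

Finally, the image of the last map in (11) is also constant, so $\check H^i=H^i_{inf}(A,HN_1)$ for $i\ge2$. Under the hypothesis of iv), $H_{inf}(A,K)$ is thus connective, and so is the cofiber $\tau K(A)$. ∎

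The hypothesis of iv) is Conjecture 6.0 of [C1], which does not hold for all rings (see [C2]). The surjectivity at the end of ii) is conditional on it in [C1], and is obtained without it for $\mathbb Q$-algebras in [C2, Cor. 5.1].

*Example 3.4.* The group $\Lambda$ can be nonzero. For $j\ge1$, let $Y_j$ be the smooth affine $\mathbb Q$-variety of idempotent matrices of size $j+1$ and rank one. It is an affine space bundle over $\mathbb P^j$; let $\mathcal L$ be its tautological line bundle. Put

$$A_j=\mathcal O(Y_j)[s^{\pm1},t^{\pm1}],\qquad x_j=([\mathcal L]-1)^j\{s,t\}\in K_2(A_j)$$

The character is multiplicative [HJ]. So $ch(x_j)$ is a nonzero multiple of $c_1(\mathcal L)^j\,d\log s\,d\log t$ in the factor $H^{2j+2}_{dR}(A_j)$ of $HN_2(A_j)$ ([L, 5.1.12]). In particular it is nonzero, and it is represented by a cycle $z_j\in\Phi^j$.

Let $A=\bigoplus_jA_j$. For each set $J$ of positive integers, $\sum_{j\in J}z_j$ converges in the complex $HN(A)$ and defines a class $y_J\in HN_2(A)$. Projecting to the $A_j$ shows that these classes are pairwise distinct.

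Fix $m$. The inclusion $\Phi^j\subset HN$ is the $j$-th power of the periodicity map. For large $j$ it induces zero on the relative homology of $R_m\to A$ in degree $1$. Indeed, for a nilpotent ideal in characteristic zero the relative groups satisfy $HN_*=HC_{*-1}$, and $S^j:HC_{2j}\to HC_0$ vanishes for large $j$ ([L, 4.1.15]). So for large $j$, every class of $HN_2(A)$ represented in $\Phi^j$ lifts to $HN_2(R_m)$, and therefore maps to zero in $K_1(R_m)$.

Each $y_J$ differs from such a class by a finite sum of elements $ch(x_k)$. As $m$ was arbitrary, the uncountably many $y_J$ all map to zero in $H^0_{inf}(A,K_1)\subset\lim_mK_1(R_m)$. But $K_2(A)$ is countable. By 3.3 iii), $\Lambda\ne0$, so $\check H^0$ cannot be replaced by $H^0_{inf}(A,K_1)$ in 3.3 ii) for this ring.
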